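# Network unreliability in cubic time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris and Srinivasan showed that the probability that an $n$-vertex graph is disconnected by independent edge failures can be estimated to relative error $\varepsilon$ in time $n^{3+o(1)}\varepsilon^{-2}$. We prove the slightly stronger bound $O(n^3\varepsilon^{-2})$ from two short lemmas: a coupling, and a variance inequality proved by deletion and contraction. The proof uses neither cut counting nor sparsification.

## 1. Introduction

Let $G$ be a connected multigraph on $n\ge2$ vertices. Its *unreliability* $u_G(p)$ is the probability that it becomes disconnected when each edge fails independently with probability $p$.

As in [HS, §2], the input is the matrix of edge multiplicities, and bit complexity is ignored. We charge one step for an operation on real numbers (including $\exp$ and $\log$) and one step for drawing a uniform random number.

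> **Theorem.** There is a randomized algorithm that, given $G$ and $p,\varepsilon\in(0,1)$, runs in time $O(n^3\varepsilon^{-2})$ and with probability at least $3/4$ returns a number within $\varepsilon\,u_G(p)$ of $u_G(p)$.

The implied constant is absolute, and there is no restriction on the multiplicities or on the sizes of $p$ and $\varepsilon$. So the theorem contains the main result of Harris and Srinivasan [HS].

### Previous work

Karger [K99] gave the first fully polynomial randomized approximation scheme. It enumerates near-minimum cuts and applies DNF counting. Harris and Srinivasan reached $n^{3+o(1)}\varepsilon^{-2}$ by a long refinement of that method.

The simplest earlier proof of their theorem that we know is due to Karger [K16], and gives time $\tilde O(n^3\varepsilon^{-2})$. He contracts $G$ at random to a tiny graph and solves that graph exactly. This estimator has relative variance $O(n^2)$, but each sample reads the whole graph, so on dense graphs the total time is quartic. To reach cubic time he adds a graph sparsification argument. The standard sparsification theorems rest in turn on counting near-minimum cuts.

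Faster algorithms are known, with more involved analyses. Karger obtained subcubic time [K17] and then $\tilde O(n^2\varepsilon^{-2})$ [K20] by recursive contraction. The latter result uses a phase-transition theorem about pairs of failed cuts. For graphs with $m$ edges, Cen, He, Li and Panigrahi [CHLP] obtained $m^{1+o(1)}\varepsilon^{-2}+\tilde O(n^{3/2}\varepsilon^{-3})$, and Cen, Li and Panigrahi [CLP25] obtained $m^{1+o(1)}\varepsilon^{-O(1)}$. Both build on [K20].

Recently Zheng [Z], building on [CLP24], found an unbiased estimator with relative second moment at most $\binom n2$, even for hypergraphs. Each sample again reads the whole input, so this alone does not give cubic time.

### What is new

Our contribution is the simpler proof. It needs no bound on the number of small cuts, no sparsification, no DNF counting, no estimate for pairs of cuts, and no Chernoff bound. Apart from textbook probability and inequalities, it quotes one fact: the minimum cut of a weighted graph can be computed deterministically in $O(n^3)$ time [SW].

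The new step is Lemma 2. Let $c$ be the size of a minimum cut. If each edge is contracted with probability $1-q$, then the remaining unreliability has relative second moment at most $q^{-2c}$, *for every graph and every $p\le q$*. Earlier bounds either carry a factor $n^2$ [CLP24], or give the better value of about $q^{-c}$ for small $p$ by analyzing pairs of cuts [K17, K20].

Lemma 2 is too weak for running recursive contraction to the end, which would give quartic time. We therefore stop halfway, at about $\sqrt n$ vertices. At that size, reading the whole graph costs only $O(n)$, so sparsification is unnecessary. We finish with an estimator obtained by conditioning the same coupling that bounds the sizes of the contracted graphs.

### Sources of the ingredients

Identity (1) below and its recursive use are Karger's [K16, K17], following Karger and Stein [KS]. Lemma 1(a) is the classical comparison with a cycle [LP, K99, K16]. Simulating contraction with exponential clocks goes back to Elperin, Gertsbakh and Lomonosov [EGL]. The estimator in Lemma 1(b) obeys the same bound as Zheng's [Z], but its construction is different.

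Lemma 2 is a hypercontractive inequality, and its proof follows Bonami's pattern of a two-point inequality and an induction [B]. Nourdin, Peccati and Yang [NPY] proved a related inequality, with a different exponent, for decreasing functions of a Poisson process. To our knowledge, such inequalities have not previously been applied to estimating unreliability.

## 2. Random contraction

Write $|H|$ for the number of vertices of $H$. A one-vertex graph is connected, so its unreliability is $0$.

For $0<q\le1$, let $H(q)$ be the random graph obtained by contracting each edge of $H$ independently with probability $1-q$ and deleting loops. It can be sampled in time $O(|H|^2)$: link each vertex pair of multiplicity $w$ with probability $1-q^w$, find the components, and add up the multiplicities between them.

An edge escapes two successive rounds, with parameters $q$ and $q'$, with probability $qq'$. So $H(q)(q')$ has the same distribution as $H(qq')$. Since $u_H(p)=\Pr[\,|H(p)|\ge2\,]$, it follows that

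$$
\mathbb E\,u_{H(q)}(p/q)=u_H(p)\qquad(p\le q\le1).\tag{1}
$$

Throughout, $c$ is the minimum cut size of the input graph $G$. We use two facts about it. First, a fixed minimum cut fails with probability $p^c$, so

$$
u_G(p)\ge p^c.\tag{2}
$$

Second, in a contraction of $G$ with $i\ge2$ vertices, each vertex defines a cut of $G$ and so has degree at least $c$. Such a contraction therefore has at least $ic/2$ edges.

## 3. A coupling

**Lemma 1.** *Let $H$ be a contraction of $G$ with $k$ vertices, let $0<x\le1$, and let $B\sim\mathrm{Binomial}(k,x^{c/2})$.*

*(a) $|H(x)|$ is stochastically dominated by $\max(1,B)$.*

*(b) Given $c$, one can sample in time $O(k^2)$ a random variable $X$ with $\mathbb EX=u_H(x)$ and $0\le X\le k^2x^c$.*

**Proof.** If $k=1$, take $X=0$. Otherwise give each edge an independent rate-one exponential clock, and contract the edge when its clock rings. The graph at time $t=\ln(1/x)$ is distributed as $H(x)$.

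For $i\ge2$, let $m_i\ge ic/2$ be the number of edges when $i$ vertices remain. By memorylessness, each step contracts a uniformly random edge of the current graph, and the time spent with $i$ vertices is $E_i/m_i$. Here the $E_i$ are rate-one exponentials, independent of each other and of the sequence of contractions.

We generate the $E_i$ as follows. Take $k$ new independent rate-one clocks, sort their ringing times as $\xi_1\ge\dots\ge\xi_k$, and put $\xi_{k+1}=0$. The gap $\xi_i-\xi_{i+1}$ is the time during which exactly $i$ of these clocks have yet to ring. By memorylessness again, the variables $E_i=i(\xi_i-\xi_{i+1})$ are independent rate-one exponentials.

Hence, for $2\le r\le k$, the number of vertices drops below $r$ at time

$$
\tau_r=\sum_{i=r}^k\frac{i}{m_i}\,(\xi_i-\xi_{i+1})\ \le\ \frac2c\,\xi_r.\tag{3}
$$

Let $B$ count the $\xi_i$ that exceed $ct/2$. It has the stated binomial distribution, and (3) gives

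$$
|H(x)|\ge r\iff\tau_r>t\implies B\ge r.
$$

This proves (a). Taking $r=2$, it also shows that

$$
u_H(x)=\beta\cdot\Pr[\tau_2>t\mid B\ge2],\qquad\text{where }\ \beta=\Pr[B\ge2]\le\binom k2x^c.
$$

So for (b), sample the contractions, independently sample the $\xi_i$ conditioned on $B\ge2$, and return $X=\beta\cdot\mathbf 1[\tau_2>t]$.

Each contraction takes $O(k)$ time if we maintain the matrix and the degrees: choose a vertex in proportion to its degree, choose a neighbor in proportion to multiplicity, and merge their rows and columns. To sample the $\xi_i$, first draw $B$ from the binomial distribution restricted to $\{2,\dots,k\}$. Then draw $B$ exponentials conditioned to exceed $ct/2$ and $k-B$ conditioned not to, by inverting their distribution functions, and sort. The total time, including computing $\beta$, is $O(k^2)$. ∎

## 4. A variance inequality

**Lemma 2.** *For $p\le q\le1$,*

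$$
\mathbb E\big[u_{G(q)}(p/q)^2\big]\le q^{-2c}\,u_G(p)^2.
$$

**Proof.** Write $q=p^\rho$ with $0\le\rho\le1$, and set $r=1+\rho$ and $s=p/q=p^{1-\rho}$. For any multigraph $F$, connected or not, put $W_F=u_{F(q)}(s)$. In this proof we keep loops, which do not affect unreliability. With $\|W\|=(\mathbb EW^2)^{1/2}$, we claim that

$$
\|W_F\|\le u_F(p)^{1/r}.\tag{4}
$$

The claim implies the lemma. Indeed, $1/r\ge1-\rho$, and (2) gives $u_G(p)^{-\rho}\le q^{-c}$, so $\|W_G\|\le u_G(p)^{1-\rho}\le q^{-c}u_G(p)$.

For $\rho\in\{0,1\}$, (4) is an equality. Assume $0<\rho<1$, and induct on the number of edges. If $F$ has no edges, then $W_F=u_F(p)\in\{0,1\}$ and (4) holds. Otherwise fix an edge $e$, and let

$$
a=u_{F/e}(p)^{1/r},\qquad b=u_{F-e}(p)^{1/r},\qquad N=u_F(p)^{1/r}.
$$

Losing $e$ can only make disconnection more likely, so $a\le b$. Conditioning on whether $e$ fails gives

$$
N=\big((1-p)a^r+pb^r\big)^{1/r}.\tag{5}
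$$

Use the same random choices for the edges other than $e$ in $F$, $F/e$ and $F-e$. With probability $1-q$ the edge $e$ is contracted, and then $W_F=W_{F/e}$. Otherwise $e$ remains, with failure probability $s$, and $W_F=(1-s)W_{F/e}+sW_{F-e}$. The triangle inequality and the induction hypothesis give

$$
\|W_F\|^2\le L:=(1-q)\,a^2+q\,\big(a+s(b-a)\big)^2.
$$

It remains to show that $L\le N^2$. Fix $a$, and use (5) to regard both sides as functions of $b\ge a$. Both equal $a^2$ at $b=a$. For $b>a$, using $qs=p$,

$$
\frac{dL}{db}=2p\,\big(a+s(b-a)\big),\qquad\frac{d(N^2)}{db}=2p\,b^{\rho}N^{1-\rho}.
$$

The first derivative is at most the second, because

$$
\begin{aligned}
a+s(b-a)&=a^{\rho}a^{1-\rho}+(b-a)^{\rho}\big(p(b-a)\big)^{1-\rho}\\
&\le b^{\rho}\big((1-p)a+pb\big)^{1-\rho}&&\text{by Hölder's inequality}\\
&\le b^{\rho}N^{1-\rho}&&\text{by (5) and convexity of }y\mapsto y^r.
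\end{aligned}
$$

Hence $L\le N^2$, which completes the induction. ∎

## 5. Proof of the theorem

Compute $c$ in $O(n^3)$ time [SW], and write $u=u_G(p)$. It suffices to sample a random variable $Y$ such that, for some known $V\ge1$,

$$
\mathbb EY=u,\qquad\mathbb EY^2\le Vu^2,\qquad\text{the expected sampling time is }O(n^3/V).\tag{6}
$$

Indeed, by Chebyshev's inequality, the average of $\lceil8V/\varepsilon^2\rceil$ independent copies is within $\varepsilon u$ of $u$ with probability at least $7/8$. Computing it takes expected time $O(n^3\varepsilon^{-2})$. We abort after eight times this bound, which by Markov's inequality adds at most $1/8$ to the failure probability.

If $p^c\ge1/n$, direct simulation suffices. The indicator of $|G(p)|\ge2$ takes $O(n^2)$ time to sample, and by (2) its second moment is $u\le nu^2$. So (6) holds with $V=n$.

Now suppose that $p^c<1/n$, and set

$$
J=\lfloor\log_2n\rfloor,\qquad q=2^{-1/c},\qquad p_j=p/q^j\quad(0\le j\le J).
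$$

Then $p_j^c=2^jp^c<1$, so each $p_j$ is a probability. Let $Y=\mathrm{Estimate}(G,0)$, defined as follows.

> **Estimate$(H,j)$**
>
> - If $j<J$, draw three independent samples $H_1,H_2,H_3$ of $H(q)$, and return the average of the three values $\mathrm{Estimate}(H_i,j+1)$.
> - If $j=J$, return the average of $\lceil|H|^2/n\rceil$ independent samples of $X$ from Lemma 1(b), with $x=p_J$.

There are $3^j$ calls at depth $j$, and they are identically distributed. Follow one path down the recursion tree. Let $G_j$ and $Y_j$ be the input and output of its call at depth $j$, and put

$$
K_j=|G_j|,\qquad U_j=u_{G_j}(p_j).
$$

The graph $G_j$ is distributed as $G(q^j)$.

**Mean.** By Lemma 1(b), identity (1) and downward induction on $j$, we have $\mathbb E[Y_j\mid G_j]=U_j$. In particular, $\mathbb EY=u$.

**Second moment.** Identity (1) and Lemma 2, applied with $q^j$, give

$$
\mathbb EU_j=u,\qquad\mathbb EU_j^2\le4^ju^2.
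$$

The average of $R$ independent copies of a variable $Z$ has second moment at most $(\mathbb EZ)^2+\mathbb E[Z^2]/R$. Applying this conditionally on $G_j$ gives

$$
\mathbb EY_j^2\le4^ju^2+\tfrac13\,\mathbb EY_{j+1}^2\qquad(j<J).\tag{7}
$$

At depth $J$ we average at least $K_J^2/n$ samples. By Lemma 1(b), each satisfies $\mathbb E[X^2\mid G_J]\le K_J^2\,p_J^c\,U_J$. Using (2) and $n<2^{J+1}$, we get

$$
\mathbb EY_J^2\le\mathbb EU_J^2+n\,p_J^c\,\mathbb EU_J\le4^Ju^2+n2^Jp^cu\le3\cdot4^Ju^2.
$$

Unrolling (7) now yields

$$
\frac{\mathbb EY^2}{u^2}\le\sum_{j<J}\Big(\frac43\Big)^j+3\Big(\frac43\Big)^J\le6\Big(\frac43\Big)^J=:V.
$$

**Time.** By Lemma 1(a), $K_j$ is dominated by $\max(1,B)$, where $B$ is binomial with mean $\mu_j=n2^{-j/2}\ge1$. A binomial with mean $\mu$ has fourth moment at most $\mu+7\mu^2+6\mu^3+\mu^4$. So $\mathbb EK_j^4\le16\mu_j^4$, and hence $\mathbb EK_j^2\le4\mu_j^2$.

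A call at depth $j<J$ takes time $O(K_j^2)$, not counting its recursive calls. A call at depth $J$ takes time $O(K_J^2+K_J^4/n)$, and $\mu_J^2<2n$. In both cases the expected time is $O(\mu_j^2)=O(n^2/2^j)$. Since $2^J\le n$, the expected total is

$$
\sum_{j=0}^J3^j\cdot O(n^2/2^j)=O\big(n^2(3/2)^J\big)=O(n^22^J/V)=O(n^3/V).
$$

This establishes (6) and proves the theorem. ∎
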